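\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_{\rm m}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\HH}{{\rm H}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
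\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{NON-FINITENESS OF $R$-EQUIVALENCE ON HOMOGENEOUS SPACES WITH CONNECTED STABILIZERS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the finiteness of $R$-equivalence over finitely generated fields, proved for tori by Colliot-Th\'el\`ene and Sansuc, does not extend to homogeneous spaces of connected linear algebraic groups with connected stabilizers. There are counterexamples of the form $\SL_N/H$ in every characteristic other than $2$. Over $\Q(x_1,x_2,x_3)$ we show that $R$-equivalence on a single homogeneous space, with toric or with simply connected stabilizers, can encode the word problem of any given finitely presented group. In particular it can be undecidable.
\end{abstract}

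\tableofcontents

\section{Introduction}

\subsection{Basic notions}

Let $X$ be a variety over a field $K$, and let $\calO_K$ be the semi-local ring of $\PP^1_K$ at $0$ and $\infty$. Two points of $X(K)$ are {\em directly $R$-equivalent} if they are the values at $0$ and $\infty$ of a point of $X(\calO_K)$. The equivalence relation that this generates is Manin's {\em $R$-equivalence} \cite{manin}, and the set of classes is written $X(K)/R$. In characteristic $0$, a birational morphism of smooth proper varieties induces a bijection on these sets \cite[Prop.\,10]{cts}. So if $X$ is smooth and $X_c$ is a smooth compactification, then $X_c(K)/R$ is a stable birational invariant of $X$.

A {\em homogeneous space} of a linear algebraic $K$-group $G$ is a smooth $K$-variety with a $G$-action that is transitive on geometric points. By its {\em stabilizer} we mean the stabilizer of a geometric point. The group $G$ will always be connected.

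\subsection{Finiteness results}

The model for what one might hope to prove is the case of tori.

\begin{theorem}[Colliot-Th\'el\`ene and Sansuc \cite{cts}]
\label{tori}
Let $T$ be a torus over a field $K$. There is a flasque $K$-torus $T'$ with $T(K)/R \simeq \HH^1(K,T')$. If $K$ is finitely generated over its prime field, then $\HH^1(K,T')$ is finite for every flasque $T'$, so $T(K)/R$ is finite.
\end{theorem}

Gille \cite{gille} proved that $G(K)/R$ is finite for reductive $G$ over a number field, and Koll\'ar \cite{kollar99} proved finiteness for all smooth projective rationally connected varieties over $p$-adic fields. For homogeneous spaces with connected stabilizers, the geometric fact behind Theorem \ref{tori} remains true.

\begin{theorem}[Colliot-Th\'el\`ene and Kunyavski\u{\i} {\cite[Th.\,A]{ctk}}]
Let $K$ have characteristic $0$, and let $X$ be a homogeneous space of a connected linear algebraic $K$-group, with connected stabilizer. Then the Galois module $\Pic((X_c)_{\overline{K}})$ is flasque.
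\end{theorem}

Let $T'$ be the dual torus. If $X$ has a rational point, then evaluating a universal torsor gives a map
\begin{equation}
\label{univtorsor}
X_c(K)/R \longrightarrow \HH^1(K,T'),
\end{equation}
whose target is finite when $K$ is finitely generated. This raises the question of whether the source is finite as well. (See \cite[\S 6]{ctk} for $R$-equivalence on these varieties, and \cite[\S 10]{ct} for finiteness questions of this kind.) Some hypothesis on $X$ is certainly needed. Koll\'ar \cite[\S 5]{kollar04} found smooth unirational quartic hypersurfaces over $\Q(t)$ with infinitely many $R$-equivalence classes, and it was recently shown that universal torsors need not separate the classes on a geometrically rational surface \cite{surfaces}.

\subsection{Failure of finiteness for homogeneous spaces}

{\em We show that the answer is negative, and that it stays negative for the most favorable stabilizers.} Our first result holds over an arbitrary ground field of characteristic not $2$.

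\begin{theorem}
\label{mainSL}
Let $k_0$ be a field of characteristic $\neq 2$, and let $F := k_0(t_1,\dots,t_6)$. There is a connected reductive $F$-subgroup $H$ of some $\SL_N$ such that $X(F)/R$ is infinite for $X := \SL_N/H$. In characteristic $0$, the set $X_c(F)/R$ is infinite too.
\end{theorem}

Thus finiteness fails over fields that are finitely generated over $\Q$, over a finite field of odd order, or over $\Q_p$, $\R$ or $\mathbf{C}$. The points are described in Theorem \ref{preciseSL}.

Over real fields, three variables suffice and much more is true. We write $k((x_1,x_2,x_3))$ for the fraction field of $k[[x_1,x_2,x_3]]$.

\begin{theorem}
\label{mainword}
Let $\Pi$ be a finitely presented group, and let $F := \Q(x_1,x_2,x_3)$. There exist a homogeneous space $X$ of a split semisimple $F$-group $G$, with connected stabilizer, and an algorithm assigning a point $P_\omega \in X(F)$ to each word $\omega$ in the generators of $\Pi$, with the following property. For every formally real field $k$ and every field $K$ with $F \subset K \subset k((x_1,x_2,x_3))$, these statements are equivalent:
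\begin{itemize}
\item[(a)] $\omega$ and $\omega'$ represent the same element of $\Pi$;
\item[(b)] $P_\omega$ and $P_{\omega'}$ are $R$-equivalent on $X_K$;
\item[(c)] $P_\omega$ and $P_{\omega'}$ are $R$-equivalent on a smooth compactification of $X_K$.
\end{itemize}
One may arrange either that the stabilizer is a torus, or that $G$ and the stabilizer are both semisimple and simply connected.
\end{theorem}

\begin{corollary}
\label{maincor}
There is a homogeneous space as in Theorem $\ref{mainword}$, with either kind of stabilizer, for which no algorithm decides whether two $F$-points are $R$-equivalent. Moreover, over every formally real field $K$ that is finitely generated of transcendence degree $\geq 3$ over $\Q$ or $\R$, there are homogeneous spaces of both kinds with $X(K)/R$ and $X_c(K)/R$ infinite.
\end{corollary}

\begin{remark}
In the simply connected case, $X_{\overline{K}}$ has trivial Picard group and no nonconstant units. Hence $\Pic((X_c)_{\overline{K}})$ is a permutation module, and the target of (\ref{univtorsor}) is zero. On the other hand, our stabilizers are never trivial. We prove nothing about the finiteness of $G(K)/R$ for a group $G$, nor about homogeneous spaces over number fields.
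\end{remark}

The classes are distinguished by a topological invariant. A rational point of $X$ determines a tuple of elements of $K^\times$. As a valuation of $K$ moves along an interval or a circle, the parities of the values of these elements trace out a loop in a finite simplicial complex. A rational curve on $X$ gives a homotopy between two such loops.

Several ingredients are borrowed. The families of valuations are skeleta in the sense of Berkovich \cite{berkovich}. Loops in reduction graphs are a known source of obstructions to local-global principles, by work of Harbater, Hartmann and Krashen \cite{hhk} and of Colliot-Th\'el\`ene, Parimala and Suresh \cite{ctps}. Our passage to compactifications is an instance of the relation between places and $R$-equivalence, for which see Kahn and Sujatha \cite[\S 6]{ks}. Lemma \ref{approx} is the dequantization of piecewise linear functions described by Viro \cite{viro}.

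The paper is organized as follows. In \S\ref{seclabels} we pass from points to tuples, and in \S\ref{sechomotopy} from tuples to loops. Theorem \ref{mainSL} is proved in \S\ref{secSL}, and Theorem \ref{mainword} and its corollary in \S\ref{secword}. These last two sections do not depend on each other.

\subsection{Notation and conventions}
\label{notation}

All fields have characteristic $\neq 2$. Valuations are real-valued and written additively, and a {\em $1$-unit} for $v$ is an element $f$ with $v(f-1)>0$. For $f \in L(t)^\times$, we let $\lc_0(f), \lc_\infty(f) \in L^\times$ be its leading coefficients in $L((t))$ and $L((1/t))$ respectively. Operations on tuples are performed entry by entry. The orthogonal sum of $m$ copies of a quadratic form $q$ is written $m \times q$.

Let $B$ be an \'etale algebra or a quaternion algebra over a field $F$, let $\Nm$ be its (reduced) norm, and let $U$ be the $F$-group of elements of norm $1$. For a semi-local $F$-algebra $A$, sending $c$ to the torsor $\{\Nm(z)=c\}$ gives a bijection
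\begin{equation}
\label{normtorsor}
A^\times/\Nm((B \otimes_F A)^\times) \xrightarrow{\ \sim\ } \HH^1(A,U).
\end{equation}
If $K/F$ is a field extension and $z \in (B\otimes_F K)^\times$, then
\begin{equation}
\label{path}
z(t) := (1+tz)/(1+t)
\end{equation}
is a unit of $B \otimes_F \calO_K$ with $z(0)=1$ and $z(\infty)=z$.

\section{Labels of rational points}
\label{seclabels}

By a {\em condition on $r$-tuples} we mean a property that an element of $(L^\times)^r$ may or may not have, where $L$ is an arbitrary field. We call the condition {\em stable} if it is preserved by field embeddings, and if it passes from a tuple over $L((t))$ to its tuple of leading coefficients. A conjunction of stable conditions is stable. We will use three examples.
\begin{itemize}
\item[(1)] Two given monomials in the entries are equal.
\item[(2)] A diagonal quadratic form, whose coefficients are given monomials in the entries up to sign, is isotropic. To see stability, take the terms of lowest order in a nontrivial zero.
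\item[(3)] At every ordering of $L$, the vector of signs of the entries lies in a given subset of $\{\pm 1\}^r$. This is stable because an ordering of $L$ extends to $L((t))$ by taking the sign of the leading coefficient.
\end{itemize}

Fix a stable condition on $(m+n)$-tuples, a field $F$, and a tuple of {\em parameters} $a \in (F^\times)^m$. A {\em solution} over an extension $K$ of $F$ is an element $c \in (K^\times)^n$ such that $(a,c)$ satisfies the condition. If $c$ is a solution over $K(t)$, then $\lc_0(c)$ and $\lc_\infty(c)$ are solutions over $K$. We say that two solutions over $K$ are {\em linked} if they are equivalent for the equivalence relation generated by all such pairs.

\begin{definition}
Let $X$ be a smooth geometrically integral quasi-projective $F$-variety. A {\em labelling} of $X$ assigns to each semi-local $F$-algebra $A$ and each $y \in X(A)$ a nonempty subset of $(A^\times)^n$, the set of {\em labels} of $y$, in such a way that:
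\begin{itemize}
\item[(L1)] an $F$-algebra map $A \to A'$ sends labels of $y$ to labels of the image of $y$;
\item[(L2)] when $A$ is a field, every label is a solution;
\item[(L3)] when $A$ is a field, any two labels of the same point are linked.
\end{itemize}
\end{definition}

\begin{proposition}
\label{linked}
Let $X$ carry a labelling, let $K/F$ be a field extension, and let $y, y' \in X(K)$. Suppose either that $y$ and $y'$ are $R$-equivalent on $X_K$, or that $K$ has characteristic $0$ and they are $R$-equivalent on a smooth compactification of $X_K$. Then their labels are linked.
\end{proposition}

\begin{proof}
A label of a point of $X(\calO_K)$ is a solution over $K(t)$, and its values at $0$ and $\infty$ are labels of the two specializations. Together with (L3), this settles the first case.

For the second case, choose a label $c$ of the tautological point over the semi-local ring of $X_K$ at $y$ and $y'$. It is a solution over $K(X)$, and its entries are units on an open set $X^0$ containing $y$ and $y'$. By Hironaka's theorem, $X^0$ has a smooth projective compactification $Y$ whose boundary $D$ is a strict normal crossings divisor. By birational invariance, $y$ and $y'$ are $R$-equivalent on $Y$.

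Let $L/K$ be an extension and let $z \in Y(L)$. In the local ring $A$ at the image of $z$, choose regular parameters $\pi_1,\dots,\pi_d$ such that $\pi_1,\dots,\pi_s$ define the components of $D$ through that point. Write $c = u\prod_{i \leq s}\pi_i^{e_i}$ with $u \in (A^\times)^n$ and $e_i \in \Z^n$. We claim that
\begin{equation}
\label{special}
u(z)\prod_{i\leq s}\beta_i^{e_i} \ \text{ is a solution over $L$ for all } \beta_1,\dots,\beta_s \in L^\times.
\end{equation}
Indeed, put $\beta_i := 1$ for $i>s$. The completion of $A$ is a power series ring in the $\pi_i$ over the residue field. So there is an embedding $A \hookrightarrow L[[t_1,\dots,t_d]]$ which lifts evaluation at $z$ and sends $\pi_i$ to $\beta_it_i$. The iterated leading coefficient of $(a,c)$ in $L((t_1))\cdots((t_d))$ is $(a, u(z)\prod\beta_i^{e_i})$, so the claim follows from stability.

Now let $z \in Y(K)$. Applying (\ref{special}) with $L=K(t)$ and $\beta_i = 1+b_it$, we see that the solutions $u(z)\prod b_i^{e_i}$, for $b_i \in K^\times$, are all linked. Their common class $\lambda(z)$ is therefore independent of the choice of the $\pi_i$. The classes $\lambda(y)$ and $\lambda(y')$ are those of the labels $c(y)$ and $c(y')$.

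It remains to check that $\lambda(f(0)) = \lambda(f(\infty))$ for every morphism $f\colon \PP^1_K \to Y$. Consider the components of $D$ which contain the image of $f$. Choose equations $\pi_1,\dots,\pi_s$ for them in the semi-local ring at $f(0)$ and $f(\infty)$, and write $c = u\prod_{i \leq s}\pi_i^{e_i}$ with $u$ invertible at the image of the generic point. By (\ref{special}), $f^*u$ is a solution over $K(t)$. At $f(0)$ we have $u = u_0\prod_{i>s}\pi_i^{e_i}$, where $u_0$ is invertible and the new $\pi_i$ define the other components through $f(0)$. For these we have $f^*\pi_i \neq 0$, so
\[
\lc_0(f^*u) = u_0(f(0))\prod_{i>s}\lc_0(f^*\pi_i)^{e_i}.
\]
This lies in $\lambda(f(0))$. In the same way, $\lc_\infty(f^*u)$ lies in $\lambda(f(\infty))$.
\end{proof}

\section{A homotopy invariant of solutions}
\label{sechomotopy}

In this section we attach a homotopy class to a solution, and show that linked solutions have the same class.

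\medskip
\noindent\underline{\textbf{Setup}}: Let $S$ be a finite simplicial complex with vertex set $V$. We consider a stable condition whose parameters include three elements $a_1,a_2,a_3$ of a field $K$, and whose unknowns are indexed as $c = (c_{i,j})$ with $i \in V$ and $j \in \{1,2,3\}$.

Let $\Gamma \subset \R$ be a nonzero finitely generated subgroup. Let $\Theta$ be either a compact interval or a circle $\R/\ell\Z$ with $0 < \ell \in \Gamma$. Suppose given valuations $v_\theta$ of $K$, for $\theta \in \Theta$, such that for each $f \in K^\times$ one can cover $\Theta$ by finitely many closed arcs, on each of which $v_\theta(f) = \gamma + b\theta$ for some $\gamma \in \Gamma$ and $b \in \Z$.

A point $w = (\theta,r)$ of $\Theta \times \R$ defines a valuation of $K(t)$ by
\[
w\Big(\sum_e f_et^e\Big) := \min_e\,(v_\theta(f_e)+er).
\]
Its values lie in $\Gamma_w := \Gamma+\Z\theta+\Z r$. We call $w$ {\em generic} if $\theta$ and $r$ are linearly independent in $\R/\Q\Gamma$ over $\Q$. The generic points are dense. For a solution $c$ over $K(t)$, put
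\[
C_c(w) := \{\, i \in V \mid w(c_{i,j}) \notin 2\Gamma_w \text{ for some } j \,\}.
\]
We make the following hypotheses.
\begin{itemize}
\item[(H1)] For every $w$, there is a $j$ with $w(a_j) \notin 2\Gamma_w$.
\item[(H2)] Let $c$ be a solution over $K(t)$ and let $w$ be generic. Then $C_c(w)$ is a simplex of $S$. Moreover, for each $j$, the class of $w(a_j)$ in $\Gamma_w/2\Gamma_w$ lies in the span of the classes of the $w(c_{i,j})$, $i \in V$.
\item[(H3)] If $\Theta$ is an interval, then there are a vertex $o$ and a neighborhood of $\partial\Theta$ such that $C_c(w) \subset \{o\}$ for all solutions $c$ over $K(t)$ and all generic $w$ with $\theta$ in that neighborhood.
\end{itemize}

\begin{lemma}
\label{triangles}
Let $c$ be a solution over $K(t)$ and let $\rho>0$. There is a finite triangulation of $\Theta\times[-\rho,\rho]$ such that, for every point $w$ and every generic point $w'$ of the same closed triangle,
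\[
\emptyset \neq C_c(w) \subset C_c(w').
\]
\end{lemma}

\begin{proof}
Write the $c_{i,j}$ as quotients of polynomials in $t$. We see that there is a triangulation such that on each triangle, each of the functions $w(c_{i,j})$ and $w(a_j)$ has the form $\gamma+b\theta+b'r$ with $\gamma \in \Gamma$ and $b,b' \in \Z$. If a function of this form takes a value in $2\Gamma_{w'}$ at a generic point $w'$, then $\gamma \in 2\Gamma$ and $b,b'$ are even. Its value at every point $w$ of the triangle then lies in $2\Gamma_w$. This proves the inclusion.

Given $w$, choose $j$ as in (H1). By (H2), there is a subset $I \subset V$ such that $a_j\prod_{i \in I}c_{i,j}$ has value in $2\Gamma_{w'}$ at $w'$. By the preceding paragraph it has value in $2\Gamma_w$ at $w$. Hence some $i \in I$ lies in $C_c(w)$.
\end{proof}

Now let $c$ be a solution over $K$. Regard it as a solution over $K(t)$, and put $C_c(\theta) := C_c(\theta,0)$. This set is nonempty by Lemma \ref{triangles}. If $\theta$ is an endpoint of $\Theta$, it equals $\{o\}$ by (H3) and the same lemma. Call a closed arc {\em small} if the union of the sets $C_c(\theta)$ over that arc is a simplex. For $\rho \in \Gamma$ we have $C_c(\theta) = C_c(\theta,\rho)$, so the upper boundary of a triangulation as in Lemma \ref{triangles} subdivides $\Theta$ into small arcs.

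Take any subdivision into small arcs, and choose an element of $C_c(\theta)$ at each point $\theta$ of the subdivision. Consecutive choices lie in a common simplex, so we obtain a closed edge path in $S$. Let $h(c)$ be its homotopy class. This is an element of $\pi_1(S,o)$ if $\Theta$ is an interval, and a free homotopy class if $\Theta$ is a circle. Inserting a point into the subdivision alters the path within one simplex, and changing the choice at one point alters it across two simplices. So $h(c)$ is independent of all choices.

\begin{proposition}
\label{invariance}
If two solutions $c', c''$ over $K$ are linked, then $h(c') = h(c'')$.
\end{proposition}

\begin{proof}
We may assume that $c' = \lc_0(c)$ and $c'' = \lc_\infty(c)$ for a solution $c$ over $K(t)$. Since $\Theta$ is compact, for all large $\rho$ and all $\theta$ the valuation $w=(\theta,\rho)$ satisfies
\[
w(c_{i,j}) = v_\theta(c'_{i,j}) + \rho\cdot\ord_0(c_{i,j}),
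\]
and there is a similar formula for $(\theta,-\rho)$ and $c''$. Choose such a $\rho$ in $2\Gamma$. Then
\[
C_c(\theta,\rho) = C_{c'}(\theta), \qquad C_c(\theta,-\rho) = C_{c''}(\theta).
\]

Triangulate $\Theta\times[-\rho,\rho]$ as in Lemma \ref{triangles}, and send each vertex $w$ to an element of $C_c(w)$. By that lemma and (H2), this defines a simplicial map to $S$. For the same reason, the edges on the upper and lower boundaries are small arcs for $c'$ and $c''$ respectively. So the restrictions of the map to these boundaries represent $h(c')$ and $h(c'')$. When $\Theta$ is an interval, the two remaining sides are sent to $o$ by (H3). The map is thus a homotopy of the required kind.
\end{proof}

\section{Failure of finiteness: quotients of $\SL_N$}
\label{secSL}

In this section we prove Theorem \ref{mainSL}. The valuations $v_\theta$ will run around a Tate curve. We construct one solution whose loop winds nontrivially, and obtain infinitely many others by pulling it back along multiplication maps.

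Let $\kappa := k_0(d,d')$ and $k := \kappa(x_1,x_2,x_3)$, where $d,d',x_1,x_2,x_3$ are indeterminates. Let $v$ be the monomial valuation of $k$ which is trivial on $\kappa$ and gives $x_1,x_2,x_3$ the values $1,\sqrt2,\sqrt3$. Its value group $\Gamma$ has rank $3$ and its residue field is $\kappa$. Let $\widehat{k}$ be the completion, and let $k^h$ be the henselization, that is, the separable closure of $k$ in $\widehat{k}$. Every $1$-unit of $k^h$ is a square.

Let $V := \Z/8\Z$. We call an ordered pair $p = ((i,j),(i',j'))$ of elements of $V \times \{1,2,3\}$ {\em distant} if $i-i' \notin \{0,\pm1\}$. For such a pair, consider the tensor product of quaternion algebras
\[
A_p(c) := (d,\,d'c_{i,j}) \otimes (d',\,c_{i',j'}).
\]
Our condition has parameters $d,d',a_1,a_2,a_3$, where the $a_j$ will be specified in Lemma \ref{tatefunctions}. It consists of the following requirements:
\begin{itemize}
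\item[(A)] $\prod_{i \in V}c_{i,j} = a_j$ for $j=1,2,3$;
\item[(B)] $A_p(c)$ has index at most $2$ for every distant pair $p$.
\end{itemize}
By Albert's theorem \cite[Ch.\,III, \S 4]{lam}, the algebra $A_p(c)$ has index at most $2$ if and only if the form
\begin{equation}
\label{albert}
\langle d,-d'\rangle \perp d'c_{i,j}\langle 1,-d\rangle \perp -c_{i',j'}\langle 1,-d'\rangle
\end{equation}
is isotropic. So the condition is stable. In the Brauer group we have
\[
(dc_{i',j'},\,d'c_{i,j}) = [A_p(c)] + (c_{i,j},c_{i',j'}),
\]
so (B) is implied by
\begin{itemize}
\item[(B$'$)] $(c_{i,j},c_{i',j'}) = 0$ for every distant pair.
\end{itemize}

Let $E$ be the elliptic curve $y^2+sy = s^3+x_1^{24}$ over $k$. It has split multiplicative reduction, and its $j$-invariant has valuation $-24$. By Tate's uniformization \cite{tate, roquette}, there is a $q \in \widehat{k}$ with $v(q)=24$ such that $E(\widehat{k}) = \widehat{k}^\times/q^\Z$, and $\widehat{k}(E)$ is the field of $q$-periodic meromorphic functions of $z \in \Gm$. The Gauss valuations
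\[
v_\theta\Big(\sum_e f_ez^e\Big) := \min_e\,(v(f_e)+e\theta)
\]
give a family of valuations of $\widehat{k}(E)$, indexed by $\Theta := \R/24\Z$, of the type considered in \S\ref{sechomotopy}. If $\theta \notin \Q\Gamma$, the residue field of $v_\theta$ is $\kappa$. Multiplication by $m$ on $E$ is induced by $z \mapsto z^m$, so
\begin{equation}
\label{mult}
v_\theta([m]^*f) = v_{m\theta}(f).
\end{equation}
For $i \in \Z$ put $J_i := [3i+1,3i+6]$. The intervals $J_i$ and $J_{i+2}$ are at distance $1$ from each other, and the image of $J_i$ in $\Theta$ depends only on $i \bmod 8$.

\begin{lemma}
\label{tatefunctions}
There are functions $f_{i,j} \in k^h(E)^\times$, for $i \in V$ and $1 \leq j \leq 3$, such that:
\begin{itemize}
\item[(i)] $a_j := \prod_i f_{i,j}$ is a constant, and $v(a_j) = v(x_j)$;
\item[(ii)] $v_\theta(f_{i,j}) = 0$ for $\theta \notin J_i+24\Z$;
\item[(iii)] the tuple $[2]^*f$ satisfies {\rm (B$'$)} over $k^h(E)$.
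\end{itemize}
\end{lemma}

\begin{proof}
Since $E(k^h)$ is dense in $E(\widehat{k})$, we may choose $b_0,\dots,b_7,\tau_1,\tau_2,\tau_3 \in \widehat{k}^\times$, all with images in $E(k^h)$, such that $v(b_i) = 3i+1$ and $v(\tau_j) = v(x_j)$. Extend the $b_i$ to all $i \in \Z$ by $b_{i+8} := qb_i$, and put
\[
\varphi_{i,j} := \frac{z-\tau_jb_i}{z-b_i}, \qquad f_{i,j} := \prod_{e \equiv i \bmod 8}\frac{\varphi_{e,j}}{\varphi_{e+1,j}}.
\]
Uniformly on each closed annulus, $\varphi_{e,j}$ tends to $1$ as $e \to +\infty$ and to $\tau_j$ as $e \to -\infty$. Hence the product converges, and $\prod_{i \in V}f_{i,j}$ telescopes to $\tau_j$. The function $f_{i,j}$ is $q$-periodic because $\varphi_{e+8,j}(qz) = \varphi_{e,j}(z)$.

If $\theta < v(b_e)$, then $\varphi_{e,j}$ is a $1$-unit for $v_\theta$, and so is its value at any $z \in \widehat{k}^\times$ with $v(z)=\theta$. If $\theta > v(\tau_jb_e)$, the same holds for $\varphi_{e,j}/\tau_j$. Since $v(\tau_j)<2$, it follows that $f_{i,j}$ is a $1$-unit, in both senses, whenever $\theta \notin J_i+24\Z$.

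The divisor of $f_{i,j}$ is supported on $E(k^h)$, and $k^h$ is dense in $\widehat{k}$. So after multiplying $f_{i,j}$ by a constant $1$-unit, we may assume that it lies in $k^h(E)$. This proves (i) and (ii).

Take a distant pair and let $\alpha := (f_{i,j},f_{i',j'}) \in \Br(k^h(E))$. The images of $J_i$ and $J_{i'}$ in $\Theta$ are disjoint. So at every point of $E(k^h)$, one of the two functions has as its value a $1$-unit, which is a square. All residues of $\alpha$ therefore vanish, so $\alpha \in \Br(E_{k^h})$. Neither function has a zero or a pole at the origin, so the value of $\alpha$ there vanishes too.

The Brauer group of a smooth projective curve over a separably closed field is zero. Hence $\Br(E_{k^h})/\Br(k^h)$ embeds functorially into $\HH^1(k^h,\Pic E) = \HH^1(k^h,\Pic^0 E)$, where $[2]^*$ acts as multiplication by $2$. As $2\alpha=0$, the class $[2]^*\alpha$ is constant. Its value at the origin is zero, which proves (iii).
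\end{proof}

Choose a finite extension $k'/k$ inside $k^h$ such that the $f_{i,j}$ lie in $K := k'(E)$ and (iii) holds over $K$. For every $m \geq 1$, the tuple
\[
c^{(m)} := [m]^*[2]^*f
\]
satisfies (A) and (B$'$), so it is a solution over $K$.

Let $S$ be the complex with vertex set $V$ whose simplices are the nonempty subsets of the sets $\{i,i+1,i+2,i+3\}$. Give the oriented edge from $i$ to $i'$ the weight in $\{-3,\dots,3\}$ congruent to $i'-i$. The weights around each $2$-simplex add up to zero. So the total weight of a closed edge path, divided by $8$, depends only on its free homotopy class. We call it the {\em winding number}.

\begin{lemma}
\label{winding}
The hypotheses of \S$\ref{sechomotopy}$ hold, and $h(c^{(m)})$ has winding number $2m$.
\end{lemma}

\begin{proof}
The group $\Gamma_w$ is free of rank at least $3$, and it is generated by $\theta$, $r$ and the $v(a_j)$. If all of the $v(a_j)$ lay in $2\Gamma_w$, then $\Gamma_w/2\Gamma_w$ would be generated by two elements. This proves (H1).

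Let $c$ be a solution over $K(t)$, let $w$ be generic, and write $\bar{c}_{i,j}$ for the class of $w(c_{i,j})$ in $\Gamma_w/2\Gamma_w$. The second assertion of (H2) follows from (A). The residue field of $w$ is $\kappa$, in which $d$, $d'$ and $dd'$ are nonsquares. So the three binary summands of (\ref{albert}) are anisotropic, and the valuations of their nonzero values have classes $0$, $\bar{c}_{i,j}$ and $\bar{c}_{i',j'}$. Since (\ref{albert}) is isotropic, these classes cannot be distinct. In other words, for a distant pair, if $\bar{c}_{i,j}$ and $\bar{c}_{i',j'}$ are both nonzero then they are equal.

By (A), the $\bar{c}_{i,j}$ span a space of dimension at least $3$. So two of them are nonzero and distinct, and their vertices $i_0,i_1$ are equal or consecutive. Every nonzero $\bar{c}_{i,j}$ differs from one of these two, so $i$ is within distance $1$ of $i_0$ or of $i_1$. Thus $C_c(w)$ is a simplex, and (H2) holds. Hypothesis (H3) is vacuous.

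Choose a subdivision $\theta_0<\dots<\theta_M = \theta_0+24$ into arcs which are small for $c^{(m)}$ and have length less than $1/(2m)$. By (\ref{mult}) and Lemma \ref{tatefunctions}(ii), the vertex chosen at $\theta_e$ has a unique lift $i_e \in \Z$ with $2m\theta_e \in J_{i_e}$. Then $|i_{e+1}-i_e| \leq 1$ and $i_M = i_0+16m$. So the winding number is $2m$.
\end{proof}

It remains to find a homogeneous space whose labels are the solutions.

\begin{lemma}
\label{groupH}
There is a connected reductive $k'$-subgroup $H$ of some $\SL_N$, and a labelling of $\SL_N/H$, such that every solution over an extension $L/k'$ is a label of an $L$-point.
\end{lemma}

\begin{proof}
Define $c^0$ by $c^0_{0,j} := a_j$ and $c^0_{i,j} := 1$ for $i \neq 0$. This satisfies (A) and (B$'$) over $k'$. So for each distant $p$ there are a quaternion algebra $D_p$ and an isomorphism $A_p(c^0)\otimes D_p \simeq \End(W_p)$, where $W_p$ is a $k'$-vector space.

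Let $U$ be the norm one torus of $k'(\sqrt{d},\sqrt{d'})/k'$, and let
\[
T := \Big\{(z_{i,j}) \in U^{24} \ \Big|\ \prod_i z_{i,j}=1 \text{ for all } j\Big\} \simeq U^{21}.
\]
By (\ref{normtorsor}), every $T$-torsor over a semi-local $k'$-algebra is the torsor attached to $c/c^0$ for some tuple $c$ of units satisfying (A).

The norm one torus of $k'(\sqrt{d})$ acts on a quaternion algebra $(d,b)$ by fixing $\sqrt{d}$ and multiplying the second standard generator. Twisting by the torsor attached to a unit $b'$ gives $(d,bb')$. The same holds for $d'$. The partial norms map $U$ to both of these tori, compatibly with (\ref{normtorsor}). Using the coordinates $z_{i,j}$ and $z_{i',j'}$ for the two factors, we obtain an action of $T$ on $A_p(c^0)$ for which the twist by $c/c^0$ is $A_p(c)$.

We now have a homomorphism $T\times\prod_p\PGL_1(D_p) \to \prod_p\PGL(W_p)$. Pulling back $\prod_p\GL(W_p)$ along it gives a central extension
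\[
1 \longrightarrow \prod_p\Gm \longrightarrow H \longrightarrow T\times\prod_p\PGL_1(D_p) \longrightarrow 1.
\]
The group $H$ is connected reductive. Over a field, a torsor under the quotient is given by a tuple $c$ and quaternion algebras $D'_p$, and it lifts to $H$ if and only if every $A_p(c)\otimes D'_p$ is split. Therefore the $T$-torsor attached to $c/c^0$ lifts to $H$ if and only if $c$ satisfies (B).

Embed $H$ in some $\SL_N$. A point of $\SL_N/H$ defines an $H$-torsor and hence a $T$-torsor. Its labels are by definition the tuples $c$ satisfying (A) for which $c/c^0$ gives this $T$-torsor. Property (L1) is clear, and we have just proved (L2). Two labels of the same point differ by $(\Nm(z_{i,j}))$ for some $z_{i,j}$ with $\prod_iz_{i,j}=1$. Replacing $z_{i,j}$ by the path (\ref{path}) for $i \neq 0$, and solving for $z_{0,j}$, links them. This proves (L3). The final assertion holds because $\HH^1(L,\SL_N)$ is trivial, so that every $H$-torsor over $L$ comes from an $L$-point.
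\end{proof}

\begin{theorem}
\label{preciseSL}
Let $X := \SL_N/H$ be as in Lemma $\ref{groupH}$, and let $P\colon E_{k'} \dashrightarrow X$ be a $K$-point with label $c^{(1)}$. Then no two of the points $P\circ[m] \in X(K)$, for $m \geq 1$, are $R$-equivalent. In characteristic $0$, the same is true on any smooth compactification of $X_K$.
\end{theorem}

\begin{proof}
By (L1), $c^{(m)}$ is a label of $P\circ[m]$. By Lemma \ref{winding} and Proposition \ref{invariance}, no two of the $c^{(m)}$ are linked. Now apply Proposition \ref{linked}.
\end{proof}

\begin{remark}
Zero-cycles do not detect this infinitude. In characteristic $0$, extend $P$ to a morphism $E_{k'} \to X_c$, and let $\xi \in E(K)$ be the generic point. On $E_K$, the divisor $(m\xi)-(0)$ is linearly equivalent to $m((\xi)-(0))$. The image of $(\xi)-(0)$ in ${\rm CH}_0((X_c)_K)$ is torsion, since $X_c$ is unirational. So the points $P\circ[m]$ lie in finitely many rational equivalence classes.
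\end{remark}

\begin{proof}[Proof of Theorem $\ref{mainSL}$]
The field $K$ is finite and separable over $F := k(s)$, which is purely transcendental of degree $6$ over $k_0$. Put $G' := \Res_{K/F}\SL_N$ and $H' := \Res_{K/F}H_K$. The group $H'$ is connected reductive, and $G'/H' = \Res_{K/F}X_K$. Since $\calO_F\otimes_FK = \calO_K$, Weil restriction does not change the set of $R$-equivalence classes. It also carries smooth projective compactifications to smooth projective compactifications. So both conclusions hold for $G'/H'$, by Theorem \ref{preciseSL}.

Embed $H'$ in some $\SL_{N'}$. The variety $(G'\times\SL_{N'})/H'$ is an $\SL_{N'}$-torsor over $G'/H'$ and a $G'$-torsor over $\SL_{N'}/H'$. Both groups are rational, have a single $R$-equivalence class, and have no nontrivial torsors over semi-local rings. Hence $G'/H'$ and $\SL_{N'}/H'$ are stably birational and have the same sets of $R$-equivalence classes.
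\end{proof}

\section{Failure of finiteness: the word problem}
\label{secword}

In this section we prove Theorem \ref{mainword}. Throughout, $F := \Q(x_1,x_2,x_3)$. We first show that every condition on signs gives rise to a homogeneous space. We then write down a condition whose solutions describe loops in a given complex.

\begin{lemma}
\label{torsion}
If a quadratic form $q$ over $F$ or $F(t)$ has signature $0$ at every ordering, then $32\times q$ is hyperbolic.
\end{lemma}

\begin{proof}
By theorems of Pfister, such a form is torsion in the Witt ring, and the torsion ideal of the Witt ring of a formally real field is generated by the forms $\langle 1,-b\rangle$ with $b$ a nonzero sum of squares \cite[Chs.\,VIII, XI]{lam}. In a finitely generated field of transcendence degree $e \geq 2$ over $\Q$, every sum of squares is a sum of $2^{e+1}$ squares \cite[Cor.\,0.3]{jannsen}. Here $e \leq 4$. So the Pfister form $32\times\langle 1,-b\rangle$ is isotropic, hence hyperbolic.
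\end{proof}

\begin{lemma}
\label{twisting}
Let $q_1,\dots,q_s$ be quadratic forms over $F$ of dimension divisible by $4$, with trivial discriminant and trivial Clifford invariant. Let $H \subset \prod_l\SO(q_l)$ be a connected subgroup. There are a homogeneous space $X$ of a split semisimple group $G$, with stabilizer $H_{\overline{F}}$, and an $H$-torsor over $X$, with the following properties.
\begin{itemize}
\item[(i)] Let $A$ be a semi-local domain containing $F$. A class $\eta \in \HH^1(A,H)$ is the class of a point of $X(A)$ if and only if the twists of all the $q_l$ by $\eta$ are hyperbolic.
\item[(ii)] Two $F$-points with the same class are $R$-equivalent.
\end{itemize}
If $H$ is semisimple and simply connected, then $G$ may be taken simply connected.
\end{lemma}

\begin{proof}
Let $h_l$ be the hyperbolic form of dimension $\dim q_l$. As the discriminants agree, both components of the scheme of isometries $q_l \to h_l$ are defined over $F$. Choose one of them, $I_l$. It is a left $\SO(h_l)$-torsor and a right $\SO(q_l)$-torsor. Put $G := \prod\SO(h_l)$, $I := \prod I_l$ and $X := I/H$.

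A class $\eta$ comes from $X(A)$ if and only if the twist of the $G$-torsor $I$ by $\eta$ is trivial. This twist is a product of components of the schemes of isometries from the twisted forms to the $h_l$. A reflection of $h_l$ exchanges the two components, so we obtain (i). Points with the same class lie in one $G(F)$-orbit, and $G(F)/R$ is trivial because $G$ is split. This gives (ii).

Suppose that $H$ is semisimple and simply connected. Since the Clifford invariant of $q_l$ vanishes, $I_l$ lifts to a $\Spin(h_l)$-torsor, whose automorphism group is $\Spin(q_l)$. The embedding of $H$ lifts to $\prod\Spin(q_l)$, so we may repeat the construction with spin groups. The spinor norm $\SO(h_l)(A) \to A^\times/A^{\times 2} = \HH^1(A,\mu_2)$ is onto. So a $\Spin(h_l)$-torsor over $A$ is trivial as soon as the induced $\SO(h_l)$-torsor is, and (i) still holds.
\end{proof}

\begin{proposition}
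\label{signspace}
Let $a \in (F^\times)^m$, and let $\Sigma$ be a proper subset of $\{\pm1\}^{m+n}$. Consider the condition that the sign vector of $(a,c)$ lies in $\Sigma$ at every ordering. There is a labelled homogeneous space $X$ of a split semisimple $F$-group $G$, and an algorithm assigning to each solution $c$ over $F$ a point $P(c) \in X(F)$ with label $c$, such that the following holds. If $c \in (\calO_F^\times)^n$ is a solution over $F(t)$, then $P(c(0))$ and $P(c(\infty))$ are $R$-equivalent.

One may arrange either that the stabilizer is a torus, or that $G$ and the stabilizer are both semisimple and simply connected.
\end{proposition}

\begin{proof}
Identify $\F_2^n$ with $\{0,1\}^n$, and write $c^e := \prod_\nu c_\nu^{e_\nu}$ for $e \in \F_2^n$. Consider the form
\[
\phi(c) := \mathop{\perp}_{(\delta,\epsilon)\notin\Sigma}\ \bigotimes_{\mu=1}^m\langle 1,\delta_\mu a_\mu\rangle \otimes \bigotimes_{\nu=1}^n\langle 1,\epsilon_\nu c_\nu\rangle = \langle b_1c^{e(1)},\dots,b_Mc^{e(M)}\rangle.
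\]
Here the $b_l \in F^\times$ and $e(l) \in \F_2^n$ do not depend on $c$, and every vector occurs among the $e(l)$. The signature of $\phi(c)$ at an ordering is $0$ if the sign vector of $(a,c)$ lies in $\Sigma$, and $2^{m+n}$ otherwise. So $c$ is a solution exactly when all signatures of $\phi(c)$ vanish.

{\em Toric stabilizers.} Let $B := F(\sqrt{-1})$, with norm form $n_B = \langle 1,1\rangle$ and norm one group $U$. Then $U$ acts on $n_B$ by multiplication, and the twist by the torsor attached to a unit $b$ is $b\,n_B$. Let $H := U^n$ act on
\[
q := 16\times(b_1n_B \perp \dots \perp b_Mn_B),
\]
where $z \in H$ acts on the $l$th summand through $z^{e(l)}$. The action is faithful. For $c \in (A^\times)^n$, let $\eta_c \in \HH^1(A,H)$ be the class given by (\ref{normtorsor}). The twist of $q$ by $\eta_c$ is $32\times\phi(c)$.

{\em Simply connected stabilizers.} Now let $B := (-1,-1)$, with norm form $n_B = 4\times\langle 1\rangle$ and norm one group $U$. Let $H$ be the product of one copy $U_e$ of $U$ for each nonzero $e \in \F_2^n$, and one copy of the split group $G_2$ for each pair $\{e,e'\}$ of distinct nonzero vectors. Write $n_B^{e}$ for $n_B$ with $H$ acting through left multiplication by $U_e$, the action being trivial if $e=0$. We let $H$ act on the forms
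\[
q := 8\times\big(b_1n_B^{e(1)} \perp\dots\perp b_Mn_B^{e(M)}\big), \qquad
q_{e,e'} := n_B^0 \perp n_B^{e} \perp n_B^{e'} \perp n_B^{e+e'} \perp 2\times(-n_C).
\]
Here $n_C$ is the norm form of the split octonions, acted on by the copy of $G_2$ indexed by $\{e,e'\}$. Again the action is faithful.

An $H$-torsor over a field is given by scalars $y_e$ and by octonion algebras. Put $y_0 := 1$, and suppose that all of the twisted forms are hyperbolic. An octonion norm has signature $0$ or $8$, so $\langle 1,y_e,y_{e'},y_{e+e'}\rangle$ has signature $0$ or $4$ at every ordering. Thus $y_ey_{e'}y_{e+e'}$ is totally positive. Let $c$ be the tuple of those $y_e$ for which $e$ is a standard basis vector. Then each $y_e$ has the same signs as $c^e$. Since the twist of $q$ is hyperbolic, $c$ is a solution.

In the other direction, for $c \in (A^\times)^n$ define $\eta_c \in \HH^1(A,H)$ by taking $y_e := c^e$, together with the Cayley--Dickson algebras with norms $\langle 1,1\rangle\otimes\langle 1,c^e\rangle\otimes\langle 1,c^{e'}\rangle$. The twists of the $q_{e,e'}$ by $\eta_c$ are hyperbolic, and the twist of $q$ is $32\times\phi(c)$.

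{\em Conclusion in both cases.} All of the forms on which $H$ acts have dimension divisible by $4$ and Witt class divisible by $8$. So Lemma \ref{twisting} applies and gives $X$. There is a projection $H \to U^n$, which in the second case is given by the factors indexed by the standard basis. The labels of a point are by definition the tuples representing the image of its class in $\HH^1(A,U^n)$. Property (L1) is clear, and (L2) follows from Lemma \ref{twisting}(i) and the above. Property (L3) follows from (\ref{path}), because nonzero norms from $B$ are totally positive.

If $c$ is a solution over $F$, then $32\times\phi(c)$ is hyperbolic by Lemma \ref{torsion}. So there is a point $P(c)$ with class $\eta_c$, and one can be found by searching through $F$ for a point of the twisted torsor. Finally, let $c \in (\calO_F^\times)^n$ be a solution over $F(t)$. Then $32\times\phi(c)$ is hyperbolic over $F(t)$. It is then hyperbolic over the principal ideal domain $\calO_F$, since a Lagrangian subspace extends to a direct summand. So $\eta_c$ is the class of a point of $X(\calO_F)$. Its values at $0$ and $\infty$ have classes $\eta_{c(0)}$ and $\eta_{c(\infty)}$, and we conclude by Lemma \ref{twisting}(ii).
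\end{proof}

Now choose a finite simplicial complex $S$, with vertex set $V$ and base vertex $o$, such that $\pi_1(S,o) = \Pi$. We impose a condition on unknowns $c_{i,j}$, for $i \in V$ and $1 \leq j \leq 3$. It concerns only those orderings at which
\begin{equation}
\label{region}
|x_1|<\tfrac12, \qquad |x_1|^2<|x_2|<|x_1|, \qquad |x_1|^4<|x_3|<|x_1|.
\end{equation}
At such an ordering, let $V^-$ be the set of $i$ such that $c_{i,j}<0$ for some $j$. We require:
\begin{itemize}
\item[(C1)] if $x_j>0$, then $c_{i,j}>0$ for all $i$;
\item[(C2)] if $x_j<0$, then $c_{i,j}<0$ for some $i$;
\item[(C3)] $V^-$ is empty or a simplex of $S$;
\item[(C4)] if $|x_3|>|x_1|^2$ or $|x_3|<|x_1|^3$, then $V^- \subset \{o\}$.
\end{itemize}
This is a condition as in Proposition \ref{signspace}. Its parameters are $a_j := x_j$ for $1\leq j \leq 3$, together with $1-4x_1^2$, $x_1^2-x_2^2$, $x_2^2-x_1^4$, and $x_1^{2e}-x_3^2$ for $1 \leq e \leq 4$.

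Let $F \subset K \subset k((x_1,x_2,x_3))$ with $k$ formally real. For $\theta \in \Theta := [1,4]$, let $v_\theta$ be the monomial valuation which is trivial on $k$ and gives $x_1,x_2,x_3$ the values $1,\sqrt2,\theta$. Only finitely many monomials of a given power series can have minimal value for some $\theta \in \Theta$. So we are in the setting of \S\ref{sechomotopy}, with $\Gamma := \Z+\Z\sqrt2$.

\begin{lemma}
\label{realhyp}
Hypotheses {\rm (H1)}, {\rm (H2)} and {\rm (H3)} hold.
\end{lemma}

\begin{proof}
The group $\Gamma_w$ is free of rank at least $2$, and it is generated by $r$ and the $w(x_j)$. Since $\Gamma_w/2\Gamma_w$ is not cyclic, (H1) follows.

Let $w$ be generic. Then each element of $K(t)^\times$ has a unique leading term $b\,x_1^{e_1}x_2^{e_2}x_3^{e_3}t^{e_4}$ with $b \in k^\times$. Its valuation lies in $2\Gamma_w$ exactly when all four exponents are even. Fix an ordering of $k$. Each choice of signs for $x_1,x_2,x_3,t$ extends it to an ordering of $K(t)$, in which an element has the sign of its leading term. All sixteen of these orderings satisfy (\ref{region}).

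Let $c$ be a solution over $K(t)$. Apply (C1) first with all variables positive, and then with a single variable other than $x_j$ negative. We find that the leading term of $c_{i,j}$ has positive coefficient, and that all of its exponents are even except possibly that of $x_j$.

Now make $x_1,x_2,x_3$ all negative. Then $c_{i,j}<0$ if and only if $w(c_{i,j}) \notin 2\Gamma_w$, and in that case $w(c_{i,j}) \equiv w(x_j)$ modulo $2\Gamma_w$. In particular $V^- = C_c(w)$. So (C2) and (C3) give (H2). If $\theta<2$ or $\theta>3$, then (C4) applies, and this gives (H3).
\end{proof}

We next produce solutions. From now on, a {\em loop} is a continuous map $\sigma$ from $[1,4]$ to the geometric realization of $S$ which equals $o$ on $[1,2]\cup[3,4]$. Let $\sigma_i(\theta)$, for $i \in V$, be its barycentric coordinates, and put $\varepsilon := 1/(4\cdot\#V)$. Let $\Omega \subset \R^3$ be the set defined by (\ref{region}). For $x \in \Omega$, put $\theta(x) := \log|x_3|/\log|x_1|$, which lies in $(1,4)$.

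\begin{lemma}
\label{approx}
For every loop $\sigma$ there are $g_i \in F^\times$, for $i \in V$, which are defined and positive on $\Omega$ and have the following properties for all $x \in \Omega$ and $\theta \in [1,4]$:
\begin{itemize}
\item[(i)] if $\sigma_i(\theta(x)) \leq \varepsilon$, then $g_i(x)<1$;
\item[(ii)] if $\sigma_i(\theta(x)) \geq 3\varepsilon$, then $g_i(x)>|x_1|^{-4}$;
\item[(iii)] if $\sigma_i(\theta) \leq \varepsilon$, then $v_\theta(g_i)>0$.
\end{itemize}
If $\sigma$ is piecewise linear with rational data, then such $g_i$ can be computed from $\sigma$.
\end{lemma}

\begin{proof}
Choose a continuous piecewise linear function $\psi$ with rational data which is within $\varepsilon/2$ of $\sigma_i-2\varepsilon$. There is an $s$ such that for all sufficiently divisible integers $M>0$ we can write
\[
M\psi = L_0+\sum_{e=1}^s \pm\max(0,L_e), \qquad L_e(\theta) = \alpha_e+\beta_e\theta, \quad \alpha_e,\beta_e \in 2\Z.
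\]
Choose $M$ with $M\varepsilon/2>s+4$. Using the same signs, put
\[
\mu_e := x_1^{-\alpha_e}x_3^{-\beta_e}, \qquad g_i := \mu_0\prod_{e=1}^s(1+\mu_e)^{\pm1}.
\]
Then $v_\theta(g_i) = -M\psi(\theta)$. For $x \in \Omega$, put $\lambda := -\log|x_1|$, so that $\lambda>\log 2$ and $\log\mu_e(x) = \lambda L_e(\theta(x))$. Since $\log(1+\mu)$ differs from $\max(0,\log\mu)$ by at most $\log 2$, we get
\[
\big|\lambda^{-1}\log g_i(x) - M\psi(\theta(x))\big| \leq s.
\]
In cases (i) and (iii) we have $\psi \leq -\varepsilon/2$, and in case (ii) we have $\psi \geq \varepsilon/2$. All three assertions follow.
\end{proof}

Given such $g_i$, we say that the tuple $c_{i,j} := 1+x_jg_i$ is {\em attached} to $\sigma$. Its entries are nonzero, since they are positive at points of $\Omega$ with positive coordinates.

\begin{lemma}
\label{realize}
Let $c$ and $c'$ be attached to loops $\sigma$ and $\sigma'$.
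\begin{itemize}
\item[(i)] If $|\sigma_i-\sigma'_i| \leq \varepsilon$ everywhere for all $i$, then $c$ and $c'$ are the values at $0$ and $\infty$ of a solution over $F(t)$ with entries in $\calO_F^\times$.
\item[(ii)] The tuple $c$ is a solution over $F$, and its invariant $h(c)$ over $K$ is the class of $\sigma$ in $\Pi$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put
\[
\widetilde{g}_i := \frac{g_i+t^2g'_i}{1+t^2}, \qquad \widetilde{c}_{i,j} := 1+x_j\widetilde{g}_i.
\]
We must show that $\widetilde{c}$ is a solution. By Tarski's transfer principle \cite[Ch.\,5]{bcr}, the signs of finitely many nonzero polynomials at an ordering of $\Q(x_1,x_2,x_3,t)$ are also their signs at some point of $\R^4$. So it suffices to check (C1)--(C4) at real points $(x,t)$ with $x \in \Omega$. Write $\theta := \theta(x)$.

Condition (C1) holds because $\widetilde{g}_i>0$. Some $i$ has $\sigma_i(\theta) \geq 4\varepsilon$, and then $\sigma'_i(\theta) \geq 3\varepsilon$. For this $i$ we have $\widetilde{g}_i>|x_1|^{-4}>|x_j|^{-1}$, which gives (C2). If $\sigma_i(\theta)=0$, then $\sigma'_i(\theta) \leq \varepsilon$, so $\widetilde{g}_i<1$ and $\widetilde{c}_{i,j}>0$ for all $j$. Hence $V^-$ is contained in the support of $\sigma(\theta)$. This support is a simplex, and it is $\{o\}$ when $\theta<2$ or $\theta>3$. So (C3) and (C4) hold.

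(ii) Taking $c'=c$ in (i) shows that $c$ is a solution. If $\sigma_i(\theta) \leq \varepsilon$, then $v_\theta(c_{i,j})=0$ by Lemma \ref{approx}(iii). So every $i \in C_c(\theta)$ has $\sigma_i(\theta)>\varepsilon$. Compute $h(c)$ using arcs so short that each $\sigma_i$ varies by less than $\varepsilon$ on them. On each arc, the vertices chosen at the two ends then lie in the support of $\sigma(\theta)$ for all $\theta$ in the arc. The straight-line homotopy from the edge path to $\sigma$ therefore stays in $S$, and it fixes the endpoints.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{mainword}$]
Let $X$ be given by Proposition \ref{signspace} for the condition (C1)--(C4). Fix closed edge paths representing the generators of $\Pi$. A word $\omega$ then determines a piecewise linear loop $\sigma_\omega$ with rational data. Compute a tuple $c_\omega$ attached to it, and put $P_\omega := P(c_\omega)$.

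Suppose that (a) holds. By uniform continuity, a homotopy from $\sigma_\omega$ to $\sigma_{\omega'}$ yields a finite sequence of loops joining them, in which the coordinates of consecutive terms differ by at most $\varepsilon$. Attach tuples to the intermediate loops. By Lemma \ref{realize}(i) and Proposition \ref{signspace}, the points associated with consecutive tuples are $R$-equivalent over $F$. This proves (b), which clearly implies (c).

If (c) holds, then $c_\omega$ and $c_{\omega'}$ are linked over $K$ by Proposition \ref{linked}. So $h(c_\omega) = h(c_{\omega'})$ by Lemma \ref{realhyp} and Proposition \ref{invariance}. By Lemma \ref{realize}(ii), this is (a).
\end{proof}

\begin{proof}[Proof of Corollary $\ref{maincor}$]
For the first assertion, take for $\Pi$ a finitely presented group with unsolvable word problem. Such groups exist by the theorem of Novikov and Boone \cite[Ch.\,12]{rotman}.

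For the second, the Artin--Lang theorem \cite[Ch.\,4]{bcr} shows that a smooth model of $K$ has a closed point with formally real residue field $\kappa$. Choose regular parameters $x_1,\dots,x_e$ at this point, where $e \geq 3$. They are algebraically independent. Expanding in power series gives $\Q(x_1,x_2,x_3) \subset K \subset k((x_1,x_2,x_3))$, where $k$ is the fraction field of $\kappa[[x_4,\dots,x_e]]$. This field is formally real, so we may apply Theorem \ref{mainword} with $\Pi = \Z$.
\end{proof}

\end{document}
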